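# Stability of Replica Symmetry near the Nishimori Line and Its Breaking on Both Sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bond overlap of the $\pm J$ Ising model on an arbitrary lattice obeys an exponential concentration bound in a strip around the Nishimori line. On expander graphs this gives the two-delta form of the magnetization and overlap distributions at almost every point of the line, and ferromagnetic order in an open neighbourhood of almost every ordered point. We also determine where replica symmetry holds exactly on all lattices. If three-spin interactions are allowed, this set is precisely the Nishimori line. With pair interactions alone, there are graphs on which replica symmetry is broken everywhere below the line and in an open region above it, which reaches nearly twice the Nishimori temperature at weak disorder. The AT line therefore need not lie below the Nishimori line.

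## Introduction

Few statements about replica symmetry breaking (RSB) hold independently of the lattice. The best known is due to Nishimori and Sherrington [1], who showed that magnetization and overlap have the same distribution on the Nishimori line [2]. Taking the former to consist of two delta functions, they concluded that RSB is absent on the line. They further concluded that the de Almeida–Thouless (AT) line lies below it on an arbitrary lattice, and argued that the overlap distribution is unchanged to first order in the distance from it.

Concentration of the overlap on the line has since been proved in several settings: with a small amount of side information [3,4], for Gaussian couplings at almost every parameter value [5], and at differentiability points of mean-field free energies [6]. These estimates are not exponential and do not apply off the line. For solvable mean-field models, mismatched parameters and large deviations have been treated through variational formulas [7,8]. Cavity calculations indicate that a correlated prior can produce RSB on the line itself [9]. To our knowledge, what happens off the line for independent couplings on a general lattice has remained open.

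We answer this question in two parts. First, the overlap stays near its value on the line, up to an exponentially small probability, throughout a strip whose width does not depend on the lattice or its size. Second, this approximate statement cannot be made exact, since RSB occurs arbitrarily close to the line on both sides.

The first proof combines the blowing-up and list-decoding method of Ahlswede, Gács and Körner [10] with validation on held-out data. The second uses series and parallel composition, as in the complexity theory of partition functions [11], together with a cavity argument in the spirit of Pastur and Shcherbina [12].

## Gauge theory of the Ising spin glass

A *lattice* is a finite set of sites with a list of $N$ bonds, each a nonempty set of sites. It is a *graph* if the bonds are distinct pairs. With $S_b=\prod_{i\in b}S_i$, the Gibbs weight is
$$
\exp\Big(K\sum_b J_bS_b\Big).
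$$
The couplings $J_b=\pm1$ are independent and equal $+1$ with probability $p=e^{K_p}/2\cosh K_p$. We take $0<K<\infty$ and $0\le K_p<\infty$, and write $t=\tanh K$, $\theta=\tanh K_p$.

The Nishimori line is $K=K_p$. The region $K<K_p$ lies *above* it, at higher temperature. Thermal and configurational averages are $\langle\cdot\rangle$ and $[\cdot]$, and $\langle\cdot\,;\cdot\rangle$ is the thermal covariance. The joint law of the couplings and of independent replicas $S,S',\dots$ is $\mathbb P_{K,K_p}$.

We use the gauge theory in its Bayesian form. Draw a configuration $\sigma$ uniformly, draw $J$ with $K_p=K$, and call $\tilde J_b=J_b\sigma_b$ an *observation of strength $K$*. The posterior law of $\sigma$ is the Gibbs measure with couplings $\tilde J$. If $\sigma',\sigma'',\dots$ are posterior samples, then $\sigma,\sigma',\sigma'',\dots$ are independent and identically distributed given $\tilde J$. By gauge transformation, $(J,\sigma\sigma',\sigma\sigma'',\dots)$ has law $\mathbb P_{K,K}$. On the line, therefore, $S$ and $SS'$ both have the law of $\sigma\sigma'$. This is the identity of [1].

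The laws $\mathbb P_{K,K_p}$ and $\mathbb P_{K,K}$ differ only in the distribution of $J$. For one bond, the second moment of the likelihood ratio is
$$
\cosh K\,\cosh(2K_p-K)/\cosh^2K_p\le e^{(K-K_p)^2},
$$
because $(\log\cosh)''\le1$. The Schwarz inequality then gives, for every event $A$,
$$
\mathbb P_{K,K_p}(A)\le e^{N(K-K_p)^2/2}\,\mathbb P_{K,K}(A)^{1/2}.\tag{1}
$$
Thus an exponential estimate on the line extends to a strip around it.

## Distribution of order parameters

### Definitions and the main results

Let $\chi_1,\dots,\chi_M$, with $M\ge N$, be products of at most $r$ bond variables, where each bond occurs at most $D$ times in the whole list. Define
$$
Q=\frac1M\sum_i\chi_i(S)\chi_i(S'),\qquad m=\frac1M\sum_i\chi_i(S),\qquad q(K)=[\langle Q\rangle]_{K_p=K}.
$$
The *bond overlap* is the case in which the $\chi_i$ are the $S_b$, so that $r=D=1$. We shall see that $q$ is nondecreasing, with values in $[0,1]$.

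**Theorem 1.** *There is $c=c(r,D)>0$ with the following property. For any lattice and $0<\eta\le\min(1,K)$, put*
$$
\kappa=c\,\eta^{4r+5},\qquad \Delta=q(K+\eta)-q(K-\eta)+4\eta .
$$
*If $(K-K_p)^2\le\kappa/2$, then*
$$
\mathbb P_{K,K_p}\big(|Q-q(K)|>5\sqrt\Delta\big)\le4\eta^{-1/2}e^{-\kappa N/4}.\tag{2}
$$
*The same bound holds with $m$ in place of $Q$.*

No perturbation is added to the Hamiltonian. The integral of $q(K+\eta)-q(K-\eta)$ over $K\ge\eta$ is at most $2\eta$. For the bond overlap, a compact interval $I\subset(0,\infty)$ and small $\delta$, it follows that
$$
\limsup_{N\to\infty}\ \sup_{\text{lattices}}\int_I\ \sup_{|K_p-K|\le\delta}\big[\langle(Q-q(K))^2\rangle\big]\,dK\le C_I\,\delta^{2/9}.\tag{3}
$$

For a box in $\mathbb Z^d$, boundary spins multiply the right-hand side of (2) by at most $e^{4KN_\partial}$, where $N_\partial=o(N)$ counts the boundary bonds. Exponential concentration therefore holds under all boundary conditions, including those that depend on the couplings.

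On a graph with $n$ sites, the order parameters of [1] are $R=n^{-1}\sum_iS_iS_i'$ and $m_0=n^{-1}\sum_iS_i$. The function $[\langle R^2\rangle]_{K_p=K}$ is nondecreasing in $K$, so any sequence of graphs has a subsequence along which it converges pointwise to a function $\bar q$.

**Corollary 2.** *Consider such a subsequence of $d$-regular graphs with $n\to\infty$, whose lazy random walks have spectral gap at least $\gamma>0$. Let $\bar q$ be continuous at $K_0>0$. For every $\varepsilon>0$ there are $\delta,c'>0$ such that, for large $n$ and $|K-K_0|,|K_p-K_0|\le\delta$,*
$$
\mathbb P_{K,K_p}\big(|R^2-\bar q(K_0)|>\varepsilon\big)+\mathbb P_{K,K_p}\big(|m_0^2-\bar q(K_0)|>\varepsilon\big)\le e^{-c'n}.
$$

By spin reversal symmetry, at $K=K_p=K_0$ both distributions converge to equal delta functions at $\pm\sqrt{\bar q(K_0)}$. This covers all but countably many points of the line. If $\bar q(K_0)>0$, an open neighbourhood of the point is ferromagnetic.

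To measure RSB exactly we use the thermal variance of the bond overlap,
$$
V=\big[\langle(Q-\langle Q\rangle)^2\rangle\big].
$$
The site overlap is not suitable for this purpose on arbitrary lattices, because two disconnected ferromagnets already give it three peaks.

**Theorem 3.**

*(a) If $K=K_p$, then $V\le C(K)N^{-1/6}$ on every lattice.*

*(b) There is a sequence of random lattices, independent of the couplings, with bonds of at most three sites and $N\to\infty$ in probability, such that $\liminf\mathbb EV>0$ at every point with $K\ne K_p$.*

*(c) There is a sequence of random graphs, likewise independent of the couplings and with $N\to\infty$ in probability, such that $\liminf\mathbb EV>0$ at all of the following points:*

1. *every point below the line;*
2. *every point off the line in some open neighbourhood of the whole line;*
3. *every point above the line with $K>\frac12K_p+\frac34\log2$.*

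Here $\mathbb E$ averages over the lattice. At any fixed point one can select realizations to obtain a deterministic sequence. Consequently, **$V$ tends to zero on all sequences of lattices with $N\to\infty$ if and only if $K=K_p$.** Part (a) is a $\pm J$ counterpart of estimates in [3,5] and is included to complete this equivalence.

### Proof of exponential concentration

For vectors in $\mathbb R^M$ write $u\cdot w=M^{-1}\sum_iu_iw_i$ and $\|u\|^2=u\cdot u$. Let $\chi=(\chi_i(\sigma))_i$. An *estimator* is a possibly randomized function $u$ of the observation, with values in $\mathbb R^M$. Its score is
$$
F(u)=1-\|\chi-u\|^2=2\chi\cdot u-\|u\|^2 .
$$
Truncating $u$ to $[-1,1]^M$ cannot lower the score, and then $-3\le F\le1$. The largest mean score at strength $K$ is attained by the posterior mean and equals $q(K)$.

*Splitting an observation.* For one bond with value $s=\sigma_b$, let $O$ consist of conditionally independent observations, one of strength $K-\eta$ and $D$ of strength $\eta/D$. Then $P(O|s)/P(O|-s)\ge e^{-2K}$. With $p_K=e^K/2\cosh K$, the expression
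$$
\frac{p_KP(O|\tilde J_b)-(1-p_K)P(O|-\tilde J_b)}{2p_K-1}
$$
is therefore a probability distribution of $O$. Its average over $\tilde J_b$ given $s$ is $P(O|s)$. So $O$ can be simulated from an observation of strength $K$. In particular $q$ is nondecreasing. The same argument applies to $[\langle R^2\rangle]$.

For each $\chi_i$, multiply together one unused weak observation per factor. After multiplying by a further independent random sign if necessary, we obtain $W_i=\pm1$ with conditional mean $\nu\chi_i$, where $\nu=\tanh^r(\eta/D)$. Given $\sigma$, the $W_i$ are independent of each other and of the observation of strength $K-\eta$.

Let $h$ be the binary entropy function. We have $\nu\ge(\eta/2D)^r$ and $h(2\sqrt\kappa)\le C_r\kappa^{(2r+2)/(4r+5)}$. We can thus fix $c$ so that, for all $\eta\le1$,
$$
2\sqrt\kappa\le\tfrac12,\qquad h(2\sqrt\kappa)+5\kappa\le\nu^2\eta^2/32.\tag{4}
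$$

**Lemma 4.** *Let $\kappa N\ge1$ and $K\ge\eta$. Suppose an estimator at strength $K-\eta$ has $F\ge a$ with probability at least $e^{-\kappa N}$. Then some estimator at strength $K$, with values in $[-1,1]^M$, has $F\ge a-\eta$ with probability at least $1-4e^{-\kappa N}$.*

*Proof.* Truncate the given estimator. Apply a uniformly random gauge transformation to its input and undo it on the output. Its conditional success probability then depends only on the noise $J$, and not on $\sigma$. Let $A$ be the set of $J$ for which this probability is at least $\frac12e^{-\kappa N}$. Then $P(A)\ge\frac12e^{-\kappa N}\ge e^{-2\kappa N}$.

By the bounded differences inequality [13], the Hamming distance from $J$ to $A$ deviates from its mean by $s$ in either given direction with probability at most $e^{-2s^2/N}$. The lower tail shows that the mean is at most $\sqrt\kappa N$. The upper tail shows that the distance exceeds $2\sqrt\kappa N$ with probability at most $e^{-2\kappa N}$.

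Split the observation of strength $K$ as above. For every set of at most $2\sqrt\kappa N$ bonds, reverse the observation of strength $K-\eta$ on that set and run the estimator $\lceil e^{3\kappa N}\rceil$ times independently. This produces a list of at most $e^{N(h(2\sqrt\kappa)+4\kappa)}$ vectors. If one of the reversals moves $J$ into $A$, the list contains a vector with $F\ge a$, except with probability $\exp(-\frac12e^{2\kappa N})\le e^{-\kappa N}$.

Output the member of the list that maximizes $\hat F(u)=2W\cdot u/\nu-\|u\|^2$. Given $\sigma$, the list is independent of $W$, and Hoeffding's inequality gives for each member
$$
P\big(|\hat F(u)-F(u)|>\eta/2\big)\le2e^{-M\nu^2\eta^2/32}.
$$
By (4), no member violates this accuracy, except with probability $2e^{-\kappa N}$. Adding the three failure probabilities proves the lemma. ∎

*Proof of Theorem 1.* We first show that on the line the probability in (2) is at most $(16/\eta)e^{-\kappa N}$. We may assume $16e^{-\kappa N}<\eta$, which implies $\kappa N\ge1$, and also $\Delta\le1$. Put $q_\pm=q(K\pm\eta)$.

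Since $F\le1$, the posterior mean at strength $K-\eta$ has $F\ge q_--\eta$ with probability at least $\eta/2$. Lemma 4 provides an estimator $\hat u\in[-1,1]^M$ at strength $K$ with
$$
P\big(F(\hat u)<q_--2\eta\big)\le4e^{-\kappa N}.\tag{5}
$$
On the other hand, every estimator $u$ at strength $K$ satisfies
$$
P\big(F(u)\ge q_++2\eta\big)<e^{-\kappa N}.\tag{6}
$$
Otherwise Lemma 4 would give an estimator at strength $K+\eta$ with mean score at least $q_++\eta-16e^{-\kappa N}>q_+$, which is impossible.

Let $\chi'=(\chi_i(\sigma'))_i$, where the posterior sample $\sigma'$ is independent of $\hat u$ given the observation. Both $\hat u\pm\sqrt\Delta\,\chi'$ and $\hat u\pm\sqrt\Delta\,\hat u$ are estimators, and
$$
F(\hat u\pm\sqrt\Delta\,w)=F(\hat u)\pm2\sqrt\Delta\,(\chi-\hat u)\cdot w-\Delta\|w\|^2 .
$$
Outside the exceptional events in (5) and (6), we obtain
$$
|(\chi-\hat u)\cdot\chi'|\le\sqrt\Delta,\qquad|(\chi-\hat u)\cdot\hat u|\le\sqrt\Delta,\qquad|F(\hat u)-q(K)|\le\Delta .
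$$
Exchanging $\sigma$ and $\sigma'$ also gives $|(\chi'-\hat u)\cdot\hat u|\le\sqrt\Delta$. We have used (5) twice and (6) seven times, so the total exceptional probability is at most $15e^{-\kappa N}$. The identity
$$
\chi\cdot\chi'=F(\hat u)+(\chi-\hat u)\cdot\chi'+(\chi'-\hat u)\cdot\hat u-2(\chi-\hat u)\cdot\hat u
$$
now yields $|\chi\cdot\chi'-q(K)|\le\Delta+4\sqrt\Delta\le5\sqrt\Delta$.

On the line, $Q$ and $m$ both have the law of $\chi\cdot\chi'$. Inequality (1) completes the proof. ∎

*Proof of Corollary 2.* Describe a step of the lazy walk by $2d$ equally likely moves. Take one $\chi_i$ for each walk of $r$ steps, namely the product of the bonds traversed. This product equals $S_xS_y$ for the endpoints $x,y$, and $D$ depends only on $d$ and $r$.

If $P$ is the transition matrix and $\phi_x=S_xS_x'$, then $Q=n^{-1}\sum_{x,y}\phi_xP^r_{xy}\phi_y$. The spectral gap gives
$$
0\le Q-R^2\le(1-\gamma)^r,
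$$
and likewise for $m-m_0^2$. Choose $r$ large. Then choose $\eta$ so that $\eta$ and $\bar q(K_0+2\eta)-\bar q(K_0-2\eta)$ are small. Finally take $\delta\le\eta$ with $8\delta^2\le\kappa$, and apply (2). ∎

### Proof of replica symmetry on the line

For any $\pm1$ observables $Y_1,\dots,Y_M$, put $U=M^{-2}\sum_{i,j}\langle Y_i;Y_j\rangle^2$. The thermal variance of their overlap is
$$
U+2M^{-2}\sum_{i,j}\langle Y_i\rangle\langle Y_i;Y_j\rangle\langle Y_j\rangle\ \in\ [\,U,\ U+2\sqrt U\,],\tag{7}
$$
because the covariance matrix is positive semidefinite. We also record that, for $|f|\le1$,
$$
M^{-1}\sum_i\langle f;Y_i\rangle^2\le\sqrt U.\tag{8}
$$
Indeed, with $w_i=\langle f;Y_i\rangle$ we have $\|w\|^4=\langle f;w\cdot Y\rangle^2\le\langle w\cdot Y;w\cdot Y\rangle\le\sqrt U\|w\|^2$.

For Theorem 3(a), take the $Y_i$ to be the bond variables. Remove a bond $e$, and let $a=\langle\sigma_e\rangle$ and $\Gamma=\langle\sigma_e;\sigma_b\rangle$ in the remaining posterior. Restoring $e$ with strength $\operatorname{artanh}t_e$ changes $\langle\sigma_b\rangle$ by
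$$
t_e\tilde J_e\Gamma/(1+t_e\tilde J_ea),
$$
where $\tilde J_e=\pm1$ with probabilities $(1\pm t_ea)/2$. This increment has mean zero and mean square $t_e^2\Gamma^2/(1-t_e^2a^2)$, whose derivative in $t_e$ is at least $2t_e\Gamma^2$.

The covariance after restoring $e$ is $(1-t^2)\Gamma/(1+t\tilde J_ea)^2$, of modulus at most $e^{2K}|\Gamma|$. Summing over $e$ and $b$ gives
$$
dq/dt\ge2te^{-4K}N\,[U].
$$
Since $0\le q\le1$, (7) shows that the average of $V$ along the line over $[K,K+N^{-2/3}]$ is at most $C(K)N^{-1/6}$.

By Pinsker's inequality, the laws of $(\sigma,\tilde J)$ at strengths $K$ and $K'$ are within $|K-K'|\sqrt N$ in total variation. The mean distance between the two posteriors is at most twice this. As $V$ is the mean of a bounded function of four posterior samples, it varies by $O(N^{-1/6})$ over the interval. This proves (a). ∎

### Construction of glassy effective bonds

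A *gadget* is a lattice with two marked sites $x,y$ such that, for every $J$, summing over the other spins gives a weight proportional to $1+\tau S_xS_y$. The variable $\tau$ satisfies $|\tau|<1$, and its moments are continuous in $(K,K_p)$. In series the variables $\tau$ multiply, and in parallel the couplings $\operatorname{artanh}\tau$ add. Call a gadget *glassy* if
$$
|[\tau]|<[\tau^2].\tag{9}
$$
On the line the two sides are equal for every gadget.

**Lemma 5.** *At every point off the line there is a glassy gadget with bonds of at most three sites. At the points listed in Theorem 3(c) it can be taken to be a graph.*

*Proof.* Below the line a single bond suffices, since $\theta t<t^2$. From now on let $K<K_p$, so that $t<\theta$.

*Nonrandom couplings.* Let $A=\{a_1,\dots,a_l\}$ be a set of sites and $k\ge\max(l,2)$. Introduce new spins $w_1,\dots,w_{k-1}$ and the $k$ bonds $w_{i-1}S_{a_i}w_i$, omitting the factors that are not defined. Summing over the new spins gives a weight proportional to $1+t^k(\prod_iJ_i)S_A$. If $A$ is a pair, use an ordinary path of length $k$ instead.

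Put $\lfloor\lambda/(t\theta)^k\rfloor$ such chains in parallel. As $k\to\infty$, the total coupling has mean tending to $\lambda$ and variance $O((t/\theta)^k)\to0$.

We may therefore use finitely many nonrandom ferromagnetic couplings in designing a gadget, because the strict inequality (9) survives their approximation. We may also use parallel bonds. Placing each of them in series with a strong ferromagnetic coupling removes the repeated pairs.

*Pair interactions.* Take $\ell$ bonds in parallel with a nonrandom coupling $\lambda\ge0$. Then $\tau=\tanh(\lambda+K\sum_{i=1}^{\ell}J_i)$ and $[\tau]\ge0$. It suffices to make
$$
\varphi(\lambda)=[\tau-\tau^2]
$$
negative.

For case 3, take $\ell=1$ and $\lambda=K-\frac12\log3$, which is positive in that region. If $J_1=-1$, then $\tau-\tau^2=-\frac34$. If $J_1=+1$, then $\tau-\tau^2\le1-\tau\le6e^{-4K}$. Hence $\varphi<0$ whenever $e^{4K-2K_p}>8$.

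For case 2, evaluate $\varphi$ on the line, where $\varphi(0)=0$. Pairing the values $\pm j$ of $\sum_iJ_i$ gives
$$
\varphi'(0)=[(1-\tau^2)(1-2\tau)]=-(2\cosh K)^{-\ell}\sum_j\binom{\ell}{(\ell+j)/2}\operatorname{sech}''(Kj),
$$
where $\operatorname{sech}''=(2\tanh^2-1)\operatorname{sech}$. If $K\ge1$, then $\tanh^2K>\frac12$, and $\ell=1$ gives $\varphi'(0)<0$.

If $K<1$, let $\ell\to\infty$ through odd values. After division by the central binomial coefficient, the sum converges by dominated convergence to
$$
\sum_{j\text{ odd}}\operatorname{sech}''(Kj)=\frac\pi K\sum_{k\ge1}(-1)^{k+1}\omega_k^2\operatorname{sech}\frac{\pi\omega_k}2,\qquad\omega_k=\frac{\pi k}K .
$$
The equality is Poisson summation. The series is positive because $\omega^2\operatorname{sech}(\pi\omega/2)$ decreases for $\omega\ge\pi$.

Thus at every point of the line there are $\ell$ and $\lambda>0$ with $\varphi(\lambda)<0$. By continuity the same $\ell,\lambda$ work in a neighbourhood of that point.

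*Three-spin interactions.* Join $x$ to $y$ by a path with bond variables $X_1,\dots,X_{\ell+1}$. The first $\ell$ carry the random couplings $KJ_i$, and the last carries none. Add spins $v_1,\dots,v_k$, and add to the exponent of the Gibbs weight the term
$$
\prod_{j=1}^k\frac{1+v_j}2\ \Big(\mu+\lambda\sum_{i=1}^{\ell+1}X_i\Big),\qquad\mu\ge0,\quad\lambda=K/2 .
$$
On expansion this is a sum of nonrandom ferromagnetic couplings, so it is available to us. Since $S_xS_y=\prod_iX_i$, summing over the internal spins gives
$$
\tau=\frac{e^\mu\sinh\lambda\,\prod_{i\le\ell}\sinh(KJ_i+\lambda)}{(2^k-1)\cosh^\ell K+e^\mu\cosh\lambda\,\prod_{i\le\ell}\cosh(KJ_i+\lambda)} .
$$
This never vanishes. Grouping the configurations of $J$ by the number $j$ of negative bonds, we find that $[\tau]$ is a positive multiple of
$$
G(u)=\sum_{j=0}^\ell\binom\ell j\frac{(-\zeta)^j}{1+uz^j},
$$
where
$$
\zeta=\frac{(1-p)\tanh(K-\lambda)}{p\tanh(K+\lambda)}\in(0,1),\qquad z=\frac{\cosh(K+\lambda)}{\cosh(K-\lambda)}>1,
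$$
$$
u=\frac{(2^k-1)e^{-\mu}\cosh^\ell K}{\cosh\lambda\,\cosh^\ell(K+\lambda)} .
$$
Every $u>0$ is obtained for suitable $k$ and $\mu$. For $0<\operatorname{Re}s<1$,
$$
\int_0^\infty u^{s-1}G(u)\,du=\frac\pi{\sin\pi s}\,(1-\zeta z^{-s})^\ell .
$$
If $G$ were nonnegative, the modulus of this integral at $s=\frac12+i\pi/\log z$ could not exceed its value at $s=\frac12$. That would mean
$$
(1+\zeta z^{-1/2})^\ell\le\cosh(\pi^2/\log z)\,(1-\zeta z^{-1/2})^\ell,
$$
which is false for large $\ell$. So $G$ takes a negative value. Since $G(0+)=(1-\zeta)^\ell>0$, it vanishes at some $u>0$. There $[\tau]=0<[\tau^2]$. ∎

### Proof of replica symmetry breaking off the line

We shall assemble gadgets into a diluted spin glass, and compare it with the Sherrington–Kirkpatrick (SK) model of large connectivity, as in [14]. The one spin glass result we quote is Guerra's bound [15], in the zero-temperature form of [16, Theorem 1] with a constant trial function.

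Let $e_0$ be the limit of $n^{-3/2}\,\mathbb E\max_S\sum_{x<y}g_{xy}S_xS_y$, where the $g_{xy}$ and $g$ are standard Gaussian variables. The bound states that $e_0\le a^{-1}\log\mathbb Ee^{a|g|}-a/4$ for every $a>0$. The right-hand side equals $\sqrt{2/\pi}-(\frac1\pi-\frac14)a+O(a^2)$, so
$$
e_0<\sqrt{2/\pi}.\tag{10}
$$

**Lemma 6.** *There are $\beta>0$ and $0<\varepsilon<\frac12$ with the following property. Suppose that $\alpha>0$ and a random variable $\tau$ satisfy*
$$
|\tau|<\varepsilon,\qquad\alpha|\mathbb E\tau|<\varepsilon,\qquad|\alpha\mathbb E\tau^2-\beta^2|<\varepsilon.\tag{11}
$$
*On $n$ sites, give each pair an independent Poisson$(\alpha/n)$ number of factors $1+\tau S_xS_y$, with independent copies of $\tau$. Then*
$$
\Phi_n=n^{-4}\sum_{x,y,z,w}\langle S_xS_y;S_zS_w\rangle^2\quad\text{satisfies}\quad\liminf_{n\to\infty}\mathbb E\Phi_n>0 .
$$

*Proof.* Write $o_\varepsilon$ for errors that vanish as $\varepsilon\to0$ at fixed $\beta$, uniformly in $n$, $\alpha$ and the law of $\tau$. Write $o(1)$ for errors that vanish as $n\to\infty$. Put $C_{xy}=\langle S_xS_y\rangle$ and $\rho^2=n^{-2}\sum_{x,y}C_{xy}^2$. Let $\mathcal H$ be the sum of $(\operatorname{artanh}\tau)S_xS_y$ over all factors, and $Z=\sum_Se^{\mathcal H}$.

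*Energy bound.* The Poisson add-one formula gives
$$
\frac{\mathbb E\langle\mathcal H\rangle}n=\frac\alpha{n^2}\sum_{x<y}\mathbb E\Big(\operatorname{artanh}\tau\ \frac{\tau+C_{xy}}{1+\tau C_{xy}}\Big)=\frac{\beta^2}2(1-\mathbb E\rho^2)+o_\varepsilon+o(1).
$$
Here $\tau$ is independent of $C_{xy}$, and the expression in parentheses is $\tau C_{xy}+\tau^2(1-C_{xy}^2)+O(|\tau|^3)$.

Nonnegativity of the entropy gives $\langle\mathcal H\rangle\le\log Z$. Replace the total coupling of each pair, one pair at a time, by a centred Gaussian variable of variance $\beta^2/n$. By (11), the first two moments differ by $(o_\varepsilon+o(1))/n$, and the third absolute moments are of that order too. The first three derivatives of $\log Z$ in one coupling are bounded by absolute constants. By Taylor's formula, the replacements change $n^{-1}\mathbb E\log Z$ by $o_\varepsilon+o(1)$ in total. Hence
$$
\frac{\beta^2}2(1-\mathbb E\rho^2)\le\beta e_0+\log2+o_\varepsilon+o(1).\tag{12}
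$$

*Cavity equation.* Suppose that $\mathbb E\Phi_n\to0$ along a subsequence. Remove site $n$ with its factors, and mark the remaining system by a prime. Its Gibbs measure is obtained by reweighting with a function whose upper and lower bounds depend only on the number of removed factors, and this number is tight.

Apply (8), for the observables $S_xS_y$, to the reweighting function and to its products with two spins. It follows that $\Phi'\to0$ and $\rho'-\rho\to0$ in probability.

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $C'/(n-1)$. Comparing two pairings of the four-spin correlation, we obtain
$$
4\Phi'\ge\operatorname*{avg}_{x,y,z,w}\big(C'_{xy}C'_{zw}-C'_{xz}C'_{yw}\big)^2=2\Big(\sum_i\lambda_i^2\Big)^2-2\sum_i\lambda_i^4\ge2\Big(\sum_{i\ge2}\lambda_i^2\Big)^2 .
$$
So $C'_{xy}$ is approximated in mean square by its leading spectral term $m_xm_y$. Here $|m_x|\le1$, since $C'$ has unit diagonal. Also $\operatorname{avg}_xm_x^2=\lambda_1$ and $\lambda_1-\rho\to0$ in probability. By (8) and induction, the primed correlation of any fixed even number of independent uniform sites differs from the product of their $m_x$ by a quantity tending to zero in probability.

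The neighbours $y_i$ of site $n$ are uniform and independent of the primed system, and so are the associated $\tau_i$. For a further uniform site $y$,
$$
C_{ny}=\frac{\big\langle S_y\{\prod_i(1+\tau_iS_{y_i})-\prod_i(1-\tau_iS_{y_i})\}\big\rangle'}{\big\langle\prod_i(1+\tau_iS_{y_i})+\prod_i(1-\tau_iS_{y_i})\big\rangle'} .
$$
Only even correlations occur here. Therefore $C_{ny}-m_y\tanh\xi\to0$ in probability, where $\xi=\sum_i\operatorname{artanh}(\tau_im_{y_i})$.

Given the primed system, $\xi$ is a compound Poisson variable with jumps $O(\varepsilon)$, mean $o_\varepsilon$ and variance $\beta^2\lambda_1+o_\varepsilon+o(1)$. Put $s_\beta=\mathbb E\operatorname{sech}^2(\beta g)$. As $\lambda_1\le1$, the central limit theorem bounds the conditional mean of $\tanh^2\xi$ by $1-s_\beta+o_\varepsilon+o(1)$. By symmetry among the sites,
$$
\mathbb E\rho^2=\mathbb EC_{ny}^2+o(1)\le(1-s_\beta+o_\varepsilon)\sqrt{\mathbb E\rho^2}+o(1).
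$$
Along the subsequence, the left-hand side of (12) is thus at least $\beta^2s_\beta(1-s_\beta/2)-o_\varepsilon-o(1)$.

Finally, $\beta s_\beta\to\sqrt{2/\pi}$ as $\beta\to\infty$. In view of (10), this contradicts (12) if we choose $\beta$ large and then $\varepsilon$ small. ∎

*Proof of Theorem 3(b) and (c).* Fix a point at which Lemma 5 provides a glassy gadget. Put $k$ copies of it in series with one plain bond. By (9), the resulting gadget satisfies $\max|\tau|\to0$ and $|[\tau]|/[\tau^2]\to0$ as $k\to\infty$. For large $k$, the choice $\alpha=\beta^2/[\tau^2]$ therefore gives (11). With $k$ and $\alpha$ fixed, (11) persists in a neighbourhood of the point.

Build the lattice of Lemma 6, using an independent copy of this gadget for each factor. For a copy $\Gamma$, let $Y_\Gamma$ be the product of its two marked spins and $e_\Gamma$ its plain bond. Let $\tau_\Gamma'$ be the effective variable of the rest of its series.

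Given the $n$ base spins, different copies are independent. The conditional mean of $S_{e_\Gamma}$ is affine in $Y_\Gamma$, with slope
$$
\gamma_\Gamma=\frac{(1-t^2)\tau_\Gamma'}{1-t^2\tau_\Gamma'^2},\qquad|\gamma_\Gamma|\ge(1-t^2)|\tau_\Gamma| .
$$
It follows that
$$
\sum_{b,b'}\langle S_b;S_{b'}\rangle^2\ge\sum_{\Gamma\ne\Gamma'}\gamma_\Gamma^2\gamma_{\Gamma'}^2\,\langle Y_\Gamma;Y_{\Gamma'}\rangle^2 .
$$

Reweighting by $(1+\tau Y)(1+\tau'Y')$ multiplies the covariance of two $\pm1$ variables $Y,Y'$ by $(1-\tau^2)(1-\tau'^2)/\mathcal Z^2$, where $\mathcal Z$ is the normalization. For $|\tau|,|\tau'|<\varepsilon$ this factor is at least $((1-\varepsilon)/(1+\varepsilon))^2$. The Poisson add-one formula, applied twice, now gives
$$
\mathbb E\Big[\sum_{b,b'}\langle S_b;S_{b'}\rangle^2\Big]\ge c_1n^2\,\mathbb E\Phi_n\tag{13}
$$
with $c_1>0$ independent of $n$. The sum is at most $N^2$, and $N$ is a fixed multiple of a Poisson variable with mean of order $n$. So (7), (13) and Lemma 6 give $\liminf\mathbb EV>0$ throughout the neighbourhood.

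To obtain a single sequence, cover the region in question by countably many such neighbourhoods. Let the $j$th construction have parameter $\alpha_j\ge1$ and $s_j$ bonds per gadget. Take the disjoint union of independent lattices, the $j$th having $\lfloor2^{-j}n/(\alpha_js_j)\rfloor$ base sites.

The union has at most $n$ bonds on average. For fixed $j$, its $j$th part has size of order $n$ and contributes order $n^2$ to (13). The rest is independent of this part, so Jensen's inequality in the number of remaining bonds gives $\liminf\mathbb EV>0$ on the $j$th neighbourhood. This holds for every $j$. ∎

In case (c), applying (7) to the observables $S_xS_y$ shows that $R^2$ also has nonvanishing thermal variance. The site overlap distribution is then not a pair of delta functions either.

## Conclusion

We have shown that replica symmetry on the Nishimori line is stable in a quantitative sense on every lattice. The bond overlap obeys an exponential bound in a strip around the line. At distance $\delta$, its mean square deviation from the value on the line, averaged along the line, is $O(\delta^{2/9})$ in the thermodynamic limit.

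Exact replica symmetry on all lattices, by contrast, holds on the line and nowhere else. Even for pair interactions it fails arbitrarily close to the line on the high-temperature side. Any proof that the AT line lies below the Nishimori line must therefore use properties of the particular lattice.

We do not claim that the exponent in (3) is optimal, and our examples do not locate the AT line of the hypercubic lattice. It also remains open whether pair interactions can produce RSB at every point above the line, in particular for $K\le K_p/2$.
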